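\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mf}{\mathcal M_{fact}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the rational classification of\\
regular singular difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}
\bigskip
\hrule
\begin{abstract}
Following an idea of G.D.~Birkhoff, J.~Roques proved that regular singular
difference systems are classified, up to rational equivalence, by their
connection matrices. We give an elementary proof of the whole theorem,
including the construction of the solutions that define the classifying map.
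The inverse problem is solved by truncating a Fourier series and summing a
geometric series. The key point is that the solutions so obtained need only be
known to leading order: polynomial growth identifies them, and the exponents
can be read from the connection matrix. No formal solutions, full asymptotic
expansions or singular integral equations are used.
\end{abstract}
\hrule

\section{Introduction.}

Consider a difference system with rational coefficients:
\begin{equation}\label{sys}
 Y(x-1)=A(x)Y(x),\qquad A\in GL_n(\C(x)).
\end{equation}
For $R\in GL_n(\C(x))$, the substitution $Y=RZ$ replaces $A$ by
$R(x-1)^{-1}A(x)R(x)$, and the two systems are called \emph{rationally
equivalent}. The \emph{Fuchsian} systems are those with $A(\infty)=I$. The
\emph{regular singular} systems are those rationally equivalent to a Fuchsian
one.

A regular singular system has distinguished solutions $Y^+$ and $Y^-$, attached
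to $+\infty$ and $-\infty$. Their quotient $P=(Y^+)^{-1}Y^-$ is the connection
matrix of G.D.~Birkhoff \cite{B11,B13}. The main theorem
(\emph{th\'eor\`eme principal}) of J.~Roques \cite[\S4.3]{R} states that $P$
determines the rational class of the system, and that every matrix which is
rational in $e^{2\pi ix}$ and has the appropriate limits at $\pm i\infty$
occurs. This is Theorem~\ref{main} below. Resonances, Jordan blocks and
arbitrary finite poles are allowed. The second part of \cite{R}, on confluence,
is a separate question, which we do not treat.

M.~van der Put and M.~Singer \cite{PS} study the connection matrix by means of
asymptotic theory, in most detail for regular systems. I.~Krichever \cite{K}
characterizes the distinguished solutions by their polynomial growth, computes
the limits of $P$ in the diagonalizable non-resonant case, and reduces the
inverse problem for generic data to a factorization on a vertical line. His
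method rests on singular integral equations. S.~Gautam and V.~Toledano Laredo
\cite[\S4]{GT} discuss the inverse problem for abelian systems.

The proof in \cite{R} solves the inverse problem by applying twice the
``preliminary theorem'' of \cite{B13}, which provides factors with full
asymptotic expansions. These factors are corrected by a rational matrix. They
are then identified with the distinguished solutions through a uniqueness
theorem for solutions with a given expansion, together with a result of
B.~Malgrange on factorial series. The definition of the classifying map also
requires a cited convergence theorem and independence results for characters
and logarithms.

Three observations allow us to do without these steps.
\begin{itemize}
\item To prove that $Y^+(x-1)Y^+(x)^{-1}$ is rational and Fuchsian, it is enough
to prove that it tends to $I$. The factors may therefore have poles, and need
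only be \emph{continuous} at infinity. Such a factorization takes a few lines
(Lemma~\ref{fact}).
\item The exponents of the resulting system need not be computed. Liouville's
theorem identifies its solutions up to constant matrices, and the two limits
$P(\pm i\infty)$ then force these constants to preserve the exponents.
\item Once the exponents lie in the strip $0<\re c\le1$, the corresponding powers
of $x$ turn an error $O(1/x)$ into an error $o(1)$. This single estimate gives
both the uniqueness of normal forms and the limits of $P$.
\end{itemize}

Several ingredients are borrowed. The proof of injectivity and the idea of
conjugating $P$ by a power of $x$ are Birkhoff's, and are used in \cite{R}. The
normal forms are those of \cite{R}, modelled on J.~Sauloy's \cite{S}.
Lemma~\ref{shear} is the classical shearing argument, and
Lemma~\ref{liouville} is essentially in \cite[Lemma 2.1]{K}. The proof of
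Proposition~\ref{exist} is a fixed point version of the majorant method for
factorial series (see \cite{N,H,D,R}). Lemma~\ref{fact} is the easy first step
in the standard proof of Wiener--Hopf factorization in the tradition of
I.~Gohberg and M.G.~Krein (see \cite{CG}). All of these are proved here. Apart
from elementary analysis, we assume only Stirling's formula and the basic
properties of factorial series recalled in the next section.

\section{Notation and terminology.}

We write $\tau Y(x)=Y(x-1)$ and $\delta Y=(x-1)(Y-\tau Y)$. A \emph{solution}
of \eqref{sys} is a square matrix solution, meromorphic on $\C$, whose
determinant is not identically zero. Matrices carry an operator norm. A right
(resp.\ left) half-plane is a set $\re x\ge a$ (resp.\ $\re x\le a$), with
$a\in\R$. The symbols $O$ and $o$ refer to $x\to\infty$, uniformly in the
region indicated. Powers are defined by the principal logarithm, so that
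\begin{equation}\label{branch}
 (-x)^J=x^Je^{\mp i\pi J}\qquad\text{for }\pm\im x>0.
\end{equation}

\paragraph{Exponents.}
Let $\mathcal B=\{0<\re c\le1\}$, and fix a total order on it. A Jordan matrix
is \emph{normalized} if its spectrum lies in $\mathcal B$ and its blocks are
sorted by eigenvalue, then by size. Two conjugate normalized matrices are equal.
The real parts of two points of $\mathcal B$ differ by strictly less than $1$,
and nilpotent parts contribute only powers of $\log x$. Hence, for $J$ and $J'$
normalized:
\begin{equation}\label{gap}
 \|x^{J}\|\,\|x^{-J'}\|=o(|x|).
\end{equation}

The ``log-car'' matrix $e_J(x)$ of \cite{R} is the value at $J$ of the entire
function $c\mapsto\Gamma(x)/\Gamma(x-c)$. By Stirling's formula, this function
is $x^c(1+O(1/x))$ in every right half-plane, uniformly for bounded $c$. The
functional equation of $\Gamma$ and Cauchy's formula in $c$ thus give:
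\begin{equation}\label{eJ}
 \tau e_J=\Big(I-\frac{J}{x-1}\Big)e_J,\qquad
 e_J=(I+O(1/x))\,x^J\ \text{ in every right half-plane.}
\end{equation}
A constant matrix commutes with $e_J$ if and only if it commutes with $J$.

\paragraph{Factorial series.}
Put $x^{[s]}=x(x+1)\cdots(x+s-1)$ and $x^{-[s]}=1/x^{[s]}$, with $x^{[0]}=1$. A
direct computation gives $\delta x^{-[s]}=-s\,x^{-[s]}$. The series
$\sum_{s\ge0}a_sx^{-[s]}$ that converge in some right half-plane form a ring,
and each converges absolutely at every large real $\lambda$ (see \cite{N}). The
field of fractions $\Mf$ of this ring contains $\C(x)$.

For $\re x\ge\lambda>0$ and $s>k$ we have
$|x^{[k+1]}x^{-[s]}|\le\lambda^{[k+1]}\lambda^{-[s]}$. So the terms of index
$s>k$ of a convergent series add up to $O(x^{-k-1})$. Consequently every
nonzero $f\in\Mf$ satisfies, in some right half-plane:
\begin{equation}\label{lead}
 f(x)=c\,x^m(1+O(1/x)),\qquad c\in\C^*,\ m\in\mathbb Z.
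\end{equation}

\paragraph{Symmetry.}
If $Y$ solves \eqref{sys}, then $Y(-x)$ solves the \emph{reflected} system,
whose matrix is $A(1-x)^{-1}$. We say that $Y$ has a property at $-\infty$ when
$Y(-x)$ has it at $+\infty$.

\section{Resolution.}

\begin{defi}
A solution $Y$ is in \emph{normal form} at $+\infty$, with \emph{exponent} $J$,
if $J$ is normalized and $Y=Me_J$ with $M\in GL_n(\Mf)$. It is \emph{moderate}
at $+\infty$ if $Y$ and $Y^{-1}$ are $O(|x|^m)$, for some $m$, in some right
half-plane.
\end{defi}

By \eqref{eJ} and \eqref{lead}, a solution in normal form is moderate. Since $A$
is rational, equation \eqref{sys} shows that a moderate solution and its inverse
have polynomial growth in \emph{every} right half-plane.

\subsection{Existence of solutions in normal form.}

\begin{lem}\label{shear}
Every regular singular system is rationally equivalent to one whose matrix is
$I-J/x+O(x^{-2})$, with $J$ normalized.
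\end{lem}

\begin{proof}
Start from $A=I-K/x+O(x^{-2})$, and let $c$ be an eigenvalue of $K$. After a
constant change of basis, $K=\operatorname{diag}(K_1,K_2)$, where $K_1$
corresponds to the generalized eigenspace of $c$. Apply the transformation
$R=\operatorname{diag}(x^{\pm1}I,I)$. One off-diagonal block of $A$ becomes
$O(x^{-1})$ and the other $O(x^{-3})$. So the new system is Fuchsian, and the new
$K$ is block triangular with diagonal blocks $K_1\mp I$ and $K_2$. Finitely many
such steps bring the spectrum into $\mathcal B$. A constant change of basis then
normalizes $K$.
\end{proof}

\begin{prop}\label{exist}
Let $A=I-J/x+O(x^{-2})$, with $J$ normalized. Then \eqref{sys} has solutions
$Y^\pm$ in normal form at $\pm\infty$, both with exponent $J$, such that
\begin{equation}\label{asy}
 Y^\pm=(I+O(1/x))\,(\pm x)^J
\end{equation}
in every right (resp.\ left) half-plane.
\end{prop}

\begin{proof}
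The matrix of the reflected system is also $I-J/x+O(x^{-2})$, so it suffices to
construct $Y^+=Fe_J$. By \eqref{eJ}, the equation for $F$ is $\delta F=LF$, where
$L(x)$ is the endomorphism of $M_n(\C)$ given by
\[
 L(x)U=(x-1)\Big[U-A(x)\,U\Big(I-\frac J{x-1}\Big)^{-1}\Big].
\]
Near infinity $L=\sum_{k\ge0}L_kx^{-k}$, with $L_0U=JU-UJ$. The eigenvalues of
$L_0$ have real part in $(-1,1)$, so $b=\sup_{s\ge1}\|(s+L_0)^{-1}\|$ is finite.

For $\lambda>0$, let $V$ be the Banach space of series
$F=\sum_{s\ge0} F_sx^{-[s]}$ with finite norm $\sum\|F_s\|\lambda^{-[s]}$. This
norm bounds $\|F(x)\|$ for $\re x\ge\lambda$. Let $V_0$ be the subspace $F_0=0$.
Iterating the identity $x^{-1}x^{-[s]}=x^{-[s+1]}+s\,x^{-1}x^{-[s+1]}$ gives the
classical formula
\[
 x^{-1}x^{-[s]}=\sum_{k\ge0}s^{[k]}\,x^{-[s+k+1]}\qquad(\re x>0).
\]
Indeed, the remainder after $k$ steps is
$x^{-1}x^{-[s]}\prod_{j=s}^{s+k-1}\frac j{x+j}$, which tends to $0$. The
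coefficients are nonnegative, so the norm of this series is its value at
$x=\lambda$. Hence multiplication by $1/x$ maps $V$ to $V_0$ with norm at most
$1/\lambda$. It follows that $L-L_0$ maps $V$ to $V_0$ with norm at most
$\sum_{k\ge1}\|L_k\|\lambda^{-k}$. Choose $\lambda$ so large that this is less
than $1/b$.

Define $D$ on $V_0$ by $D(Ux^{-[s]})=-(s+L_0)^{-1}(U)\,x^{-[s]}$. Its norm is at
most $b$, so the contraction principle gives $F\in V$ with
\[
 F=I+D(L-L_0)F.
\]
On $\re x\ge\lambda+1$ we may apply $\delta-L_0$ term by term. It kills $I$ and
undoes $D$, whence $\delta F=LF$. As $F_0=I$, we have $F=I+O(1/x)$ and
$F\in GL_n(\Mf)$. Thus $Fe_J$ satisfies \eqref{sys} and \eqref{asy} in one right
half-plane. Equation \eqref{sys} extends it meromorphically to $\C$, and carries
\eqref{asy} to every right half-plane because $A=I+O(1/x)$.
\end{proof}

\subsection{Uniqueness.}

\begin{lem}\label{liouville}
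If two solutions $Y$, $Y'$ of \eqref{sys} are moderate at $+\infty$, then $Y'=YC$
with $C\in GL_n(\C)$.
\end{lem}

\begin{proof}
The matrix $C=Y^{-1}Y'$ is $1$-periodic, and it is holomorphic with polynomial
growth in some right half-plane. So it is entire with polynomial growth. It is
therefore a periodic polynomial, that is, a constant.
\end{proof}

\begin{prop}\label{unique}
If two solutions $Y=Me_J$ and $Y'=M'e_{J'}$ of \eqref{sys} are in normal form at
$+\infty$, then $J=J'$ and $Y'=YC$, where $C\in GL_n(\C)$ commutes with $J$.
\end{prop}

\begin{proof}
Lemma~\ref{liouville} gives $Y'=YC$. Put $R=M^{-1}M'=e_JCe_{J'}^{-1}$ and let
$x\to+\infty$. By \eqref{gap} and \eqref{eJ}, $R=o(x)$. The entries of $R$ lie in
$\Mf$, so two applications of \eqref{lead} give $R=R_0+R_1/x+O(x^{-2})$. In
particular $\tau R=R+O(x^{-2})$. Comparing the terms in $1/x$ in
\[
 (\tau R)\Big(I-\frac{J'}{x-1}\Big)=\Big(I-\frac{J}{x-1}\Big)R
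\]
gives $R_0J'=JR_0$, hence $R_0e_{J'}=e_JR_0$. By \eqref{gap} again, the constant
matrix $C-R_0=e_J^{-1}(R-R_0)e_{J'}$ tends to $0$. So $C=R_0$ and $CJ'=JC$.
Being conjugate and normalized, $J$ and $J'$ are equal.
\end{proof}

By reflection, both statements also hold at $-\infty$.

\section{Birkhoff's connection matrix and rational classification.}

\subsection{Notation.}

Let $\mathcal E_n$ be the set of rational equivalence classes of regular singular
systems of rank $n$. Consider the pairs $(P,J)$, where
$P\in GL_n(\C(e^{2\pi ix}))$ and $J$ is normalized. We write
$(P,J)\sim(P',J')$ if $J=J'$ and $C_1P=P'C_2$ for some $C_1,C_2\in GL_n(\C)$
commuting with $J$. Let $\mathcal F_n$ be the set of classes that have a
representative satisfying
\begin{equation}\label{lim}
 P(+i\infty)=e^{-i\pi J},\qquad P(-i\infty)=e^{i\pi J}.
\end{equation}

\begin{rem}
These are the sets of \cite[\S4.1]{R}, with $J$ recorded in place of $e_J$,
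except that the two limits are printed in the opposite order in the arXiv version
of that paper. For $P=(Y^+)^{-1}Y^-$ the order \eqref{lim} is the correct one.
For instance, $A=1-c/(x-1)$ has the solutions $Y^+=\Gamma(x)/\Gamma(x-c)$ and
$Y^-=\Gamma(1+c-x)/\Gamma(1-x)$, which give $P=\sin\pi x/\sin\pi(x-c)$. The
opposite order corresponds to using $P^{-1}$ throughout.
\end{rem}

\subsection{Definition and properties.}\label{def}

Given a regular singular system, choose solutions $Y^\pm$ in normal form at
$\pm\infty$ with a common exponent $J$, and put
\[
 P=(Y^+)^{-1}Y^-.
\]
A rational transformation preserves normal forms, and changes neither $J$ nor $P$.
So such solutions exist, by Lemma~\ref{shear} and Proposition~\ref{exist}.

For the solutions of that proposition, \eqref{asy}, \eqref{branch} and
\eqref{gap} show that in every vertical strip
\[
 P=x^{-J}(I+O(1/x))\,x^Je^{\mp i\pi J}\longrightarrow e^{\mp i\pi J}
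 \qquad(\im x\to\pm\infty).
\]
Being $1$-periodic, $P$ is a meromorphic function of $u=e^{2\pi ix}\in\C^*$. It
has finite limits at $u=0$ and $u=\infty$, so it is rational in $u$. By
Proposition~\ref{unique}, any other choice of $Y^\pm$ gives an equivalent pair.
Sending the system to the class of $(P,J)$ therefore defines a map
\[
 Bir:\mathcal E_n\longrightarrow\mathcal F_n.
\]

\subsection{The classification theorem.}

\begin{theo}[Roques]\label{main}
The map $Bir$ is bijective.
\end{theo}

\begin{proof}
\textsl{-Injectivity.}

Suppose that the systems with matrices $A$ and $B$ have the same image. After
multiplying solutions in normal form by constant matrices on the right, we have
moderate solutions with $(Y_A^+)^{-1}Y_A^-=(Y_B^+)^{-1}Y_B^-$. The meromorphic
matrix
\[
 R=Y_A^+(Y_B^+)^{-1}=Y_A^-(Y_B^-)^{-1}
\]
has polynomial growth both in $\re x\ge0$ and in $\re x\le0$. Hence it is
rational, and $B=(\tau R)^{-1}AR$.

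\medskip
\textsl{-Surjectivity.}

We use the following weak form of factorization.

\begin{lem}\label{fact}
Let $G$ be a $C^1$ map from the unit circle to $GL_n(\C)$. There are matrices
$\Phi^+$ on $|z|\le1$ and $\Phi^-$ on $1\le|z|\le\infty$ such that
$\Phi^-=\Phi^+G$ on the circle. They are meromorphic in the interiors of these
discs, and continuous and invertible on and near the circle.
\end{lem}

\begin{proof}
We work in the Banach algebra of Fourier series $\sum_{k\in\mathbb Z}U_kz^k$ with
finite norm $\sum\|U_k\|$. It contains the $C^1$ functions $G$ and $G^{-1}$.
Choose a partial sum $Q$ of the series of $G^{-1}$ such that $E=I-GQ$ has norm
less than $1/2$. Then $Q$ is rational, and invertible on the circle.

Let $\Pi$ be the projection onto the positive powers of $z$. It has norm $1$, so
the equation $F=I+\Pi(FE)$ has a solution, given by a geometric series. Moreover
$\|F\|\le2$, whence $\|FE\|<1$. Put
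\[
 H=FGQ=F-FE=I-(1-\Pi)(FE).
\]
The series $F-I$ has only positive powers, the series $H-I$ has only nonpositive
powers, and both have norm less than $1$. Thus $F$ and $H$ are continuous and
invertible on $|z|\le1$ and on $1\le|z|\le\infty$ respectively, and holomorphic
inside. Take $\Phi^+=F$ and $\Phi^-=HQ^{-1}$.
\end{proof}

Let $(P,J)$ satisfy \eqref{lim}. In Steps 1 and 2 we construct a Fuchsian system
with solutions $Y^\pm$, moderate at $\pm\infty$, such that $Y^-=Y^+P$. This task
is invariant under real translations of $x$, and the poles of $P^{\pm1}$ lie on a
discrete set of vertical lines. So in these two steps we may assume that
$P^{\pm1}$ have no pole on $i\R$.

Since $P$ is rational in $e^{2\pi ix}$, we have in every vertical strip:
\begin{equation}\label{flat}
 P-e^{\mp i\pi J}=O(e^{-2\pi|x|}),\qquad
 \frac{dP}{dx}=O(e^{-2\pi|x|})\qquad(\im x\to\pm\infty).
\end{equation}

\medskip
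\emph{Step 1: the solutions.} The coordinate $z=(x-1)/(x+1)$ maps $\re x>0$ onto
the unit disc and $i\R\cup\{\infty\}$ onto the circle, sending $\infty$ to $1$.
Put
\[
 G=(1+x)^J\,P(x)\,(1-x)^{-J}\qquad(x\in i\R).
\]
For $x$ near $\pm i\infty$ we have
\[
 G=z^{-J}+(1+x)^J\big(P-e^{\mp i\pi J}\big)(1-x)^{-J}.
\]
The first term is holomorphic at $z=1$. By \eqref{flat} and
$dx/dz=(1+x)^2/2$, the second term and its derivative in $z$ tend to $0$ as
$z\to1$. So $G$ is a $C^1$ map from the whole circle to $GL_n(\C)$, equal to $I$
at $z=1$.

Apply Lemma~\ref{fact}, and multiply both factors on the left by a constant so
that $\Phi^+(1)=\Phi^-(1)=I$. Define
\[
 Y^+=\Phi^+(z)\,(1+x)^J\quad(\re x\ge0),\qquad
 Y^-=\Phi^-(z)\,(1-x)^J\quad(\re x\le0).
\]
Then $Y^-=Y^+P$ on $i\R$. Use this same relation to define $Y^+$ for $\re x<0$
and $Y^-$ for $\re x>0$. The resulting matrices are continuous near $i\R$, hence
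meromorphic on $\C$ by Morera's theorem.

\medskip
\emph{Step 2: the system.} The continuity of $\Phi^\pm$ at $z=1$ gives
\begin{equation}\label{o1}
 Y^+=(I+o(1))\,x^J\quad(\re x\ge0),\qquad
 Y^-=(I+o(1))\,(-x)^J\quad(\re x\le0).
\end{equation}
The first estimate also holds in the strip $-1\le\re x\le0$. Indeed,
$Y^+=Y^-P^{-1}$, and in that strip $(-x)^JP^{-1}x^{-J}\to I$ by \eqref{branch}
and \eqref{flat}. Since $P$ is periodic, we can define
\[
 A=(\tau Y^+)(Y^+)^{-1}=(\tau Y^-)(Y^-)^{-1}.
\]
This matrix is meromorphic on $\C$. It tends to $I$ in $\re x\ge0$ by the first
expression, and in $\re x\le0$ by the second. So $A$ is rational and
$A(\infty)=I$. The matrices $Y^\pm$ solve this Fuchsian system, and they are
moderate by \eqref{o1}.

\medskip
\emph{Step 3: its image under $Bir$.} By \S\ref{def}, the system has solutions in
normal form which give a pair $(P',J')$ satisfying \eqref{lim}. By
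Lemma~\ref{liouville} at $+\infty$ and at $-\infty$, we have $C_1P=P'C_2$ for
some $C_1,C_2\in GL_n(\C)$. Letting $x\to\pm i\infty$, we obtain
\begin{equation}\label{C2}
 C_2=e^{i\pi J'}C_1e^{-i\pi J}=e^{-i\pi J'}C_1e^{i\pi J},
\end{equation}
and therefore $e^{2\pi iJ'}C_1=C_1e^{2\pi iJ}$.

The function $c\mapsto e^{2\pi ic}$ is injective on $\mathcal B$ and has nonzero
derivative. Hermite interpolation of its local inverses thus gives a single
polynomial $p$ with $p(e^{2\pi iJ})=J$ and $p(e^{2\pi iJ'})=J'$. Hence
$J'C_1=C_1J$. As $J$ and $J'$ are normalized, $J'=J$ and $C_1$ commutes with $J$.
Finally \eqref{C2} gives $C_2=C_1$. So $(P,J)\sim(P',J')$, and the class of
$(P,J)$ lies in the image of $Bir$.
\end{proof}

\end{document}
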